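\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{definition}
\newtheorem{ex}{\sc Example}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hadamard multipliers of convex harmonic mappings]{Hadamard multipliers of convex harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\sl Key words:} Convex harmonic mappings, Hadamard product, multipliers, duality, P\'olya--Schoenberg problem.
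\endgraf {\sl 2020 AMS Subject Classification}. Primary: 30C45; Secondary: 31A05, 30C55, 42A45.}

\begin{abstract}
We determine all harmonic functions $\varphi$ in the unit disk whose Hadamard product with every convex harmonic mapping is again convex. This answers a question raised by Clunie and Sheil-Small in 1984, which Ruscheweyh and Salinas had settled for real-valued $\varphi$. More generally, we prove that a continuous linear operator sends all normalized convex harmonic mappings to normalized convex (or univalent) mappings as soon as it does so for an explicit family of mappings onto half-planes. For smooth convex kernels, the answer becomes a single differential inequality on the unit circle.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

The \emph{Hadamard product} of two functions $\phi(z)=\sum \alpha_nz^n$ and $h(z)=\sum a_nz^n$, analytic in the unit disk $\D$, is
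\[
(\phi*h)(z)=\sum \alpha_na_nz^n\,.
\]
Let $K$ be the class of conformal mappings $h$ of $\D$ onto convex domains with $h(0)=0$ and $h'(0)=1$. P\'olya and Schoenberg \cite{PS} conjectured, and Ruscheweyh and Sheil-Small \cite{RSS} proved, that $K$ is closed under this product. The identity element is the mapping $\ell(z)=z/(1-z)$ onto a half-plane, so the theorem can be read as follows: $\phi*K\subset K$ if and only if $\phi*\ell\in K$.
\par\smallskip
For harmonic functions $\varphi=\phi+\overline\psi$ and $f=h+\overline g$ that vanish at the origin, one sets
\[
\varphi*f=\phi*h+\overline{\psi*g}\,.
\]
The place of $K$ is taken by the class $K_H$ of sense-preserving univalent harmonic mappings $f=h+\overline g$ of $\D$ onto convex domains with $h(0)=g(0)=0$ and $h'(0)=1$. This class is not closed under Hadamard products. Clunie and Sheil-Small \cite{CSS}, who introduced it, showed that $(\phi+\alpha\overline\phi)*f$ is close-to-convex whenever $\phi\in K$, $|\alpha|\leq1$, and $f\in K_H$. They also posed the \emph{multiplier problem}:
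\begin{center}
\emph{Which harmonic functions $\varphi$ satisfy $\varphi*f\in K_H$ for all $f\in K_H$?}
\end{center}
Such a function will be called a \emph{multiplier}.
\par\smallskip
The main step toward an answer was taken by Ruscheweyh and Salinas \cite{RS1} in their solution of the Goodman--Saff conjecture. Let $\cV$ be the set of univalent analytic functions in $\D$ whose range meets every vertical line in a connected (possibly empty) set. They proved that, for analytic $\Phi$, the product with the \emph{real-valued} function $\Phi+\overline\Phi$ preserves convex harmonic mappings if and only if
\begin{equation}\label{eq-RS}
\Phi+i\tau z\Phi'\in\cV\quad\text{for all }\tau\in\R\,.
\end{equation}
The corresponding real kernels on the circle are described in \cite{RS2}. Much of the later work deals with products of particular mappings, such as those onto half-planes and strips; see, for instance, \cite{Dorff,DNW,Goodloe}. As far as we know, the general question has remained open.
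\par
The restriction to real-valued $\varphi$ is a substantial one. A real kernel acts on each coordinate $\re(e^{-i\alpha}f)$ separately, so convexity can be examined one direction at a time. A complex kernel mixes the coordinates and does not commute with affine changes of the range.
\par\medskip
In this paper we solve the multiplier problem with no restriction on $\varphi$. The proof has two ingredients. In Section~\ref{sec-dual} we describe convex harmonic mappings by the non-vanishing of a family of linear functionals. In Section~\ref{sec-functionals} we show that a linear functional has no zeros on $K_H$ provided that it has none on an explicit family $\cL$ of half-plane mappings and that one winding number vanishes. The general plan of reducing a convolution problem to a small test family is that of Ruscheweyh's duality theory for analytic functions \cite{R}, although our proofs do not use the results of that theory.
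\par
It follows in Section~\ref{sec-operators} that \emph{any} continuous linear operator that maps $\cL$ into $K_H$ maps the whole of $K_H$ into itself, and that the same test decides whether all the images are univalent. We also obtain the closed convex hull of $K_H$ and, in Section~\ref{sec-differential}, a differential inequality that characterizes the multipliers among smooth convex kernels.
\par\medskip
In terms of the analytic functions $\phi$ and $\psi$, normalized by $\phi(0)=\psi(0)=0$ and $\phi'(0)=1$, the answer (Theorem~\ref{thm-multipliers}) is the following. \emph{The function $\varphi=\phi+\overline\psi$ is a multiplier if and only if $|\psi'(0)|\leq 1$ and each of the functions
\[
e^{-i\alpha}\phi+e^{i\alpha}\psi\,,\qquad \alpha\in\R\,,
\]
either vanishes identically or satisfies \eqref{eq-RS}.}

\section{Background}\label{sec-background}

\subsection{Harmonic functions and convex mappings}\label{ssec-harmonic}
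We denote by $\cH$ the space of complex-valued harmonic functions in $\D$ that vanish at the origin, with the topology of locally uniform convergence. \emph{Linear} will always mean linear over $\C$, unless stated otherwise. Each $f\in\cH$ can be written as $f=h+\overline g$ with $h$, $g$ analytic and $h(0)=g(0)=0$, and also as
\[
f(re^{i\theta})=\sum_{n\neq0}c_n(f)\,r^{|n|}e^{in\theta}\,.
\]
Thus $c_1(f)=h'(0)$, $c_{-1}(f)=\overline{g'(0)}$, and $c_n(\varphi*f)=c_n(\varphi)c_n(f)$. We write
\[
Df=\frac{\partial f}{\partial\theta}=izh'+\overline{izg'}\,.
\]
\par
By Lewy's theorem \cite{Lewy}, the Jacobian $|h'|^2-|g'|^2$ of a univalent harmonic mapping has no zeros. The class $S_H$ consists of the univalent $f\in\cH$ with $c_1(f)=1$ and $|c_{-1}(f)|<1$. A \emph{convex mapping} is a sense-preserving univalent function in $\cH$ with convex range, and $K_H$ is the set of convex mappings in $S_H$.
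\par
We will use the shear theorem of Clunie and Sheil-Small \cite[Theorem 5.3]{CSS} in the following rotated form.

\begin{other}\label{other-shear}
Let $F=H+\overline G$ be harmonic with $|G'|<|H'|$ in $\D$, and let $\alpha\in\R$. Then $e^{-i\alpha}H+e^{i\alpha}G\in\cV$ if and only if $F$ is univalent and $F(\D)$ meets every line parallel to $ie^{i\alpha}$ in a connected set.
\end{other}

\begin{lem}\label{lem-shear}
Let $F=H+\overline G\in\cH$ with $|G'(0)|<|H'(0)|$. If $F$ is convex, then $e^{-i\alpha}H+e^{i\alpha}G\in\cV$ for all $\alpha\in\R$. Conversely, if this holds for a dense set of $\alpha$, then $F$ is convex.
\end{lem}

\begin{proof}
The first assertion is contained in Theorem~\ref{other-shear}. As for the second, none of the functions $e^{-i\alpha}H+e^{i\alpha}G$ is constant, so all of them are univalent by Hurwitz's theorem. Hence $|G'|\neq|H'|$ at every point, and so $|G'|<|H'|$. By Theorem~\ref{other-shear}, $F$ is univalent and $\Omega=F(\D)$ is convex in a dense set of directions. If $w$ lies strictly between two points of the open set $\Omega$, some line through $w$ with one of these directions meets $\Omega$ on both sides of $w$. Thus $w\in\Omega$.
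\end{proof}

\subsection{The half-plane mappings}\label{ssec-halfplane}
The function
\[
L(z)=\re\frac{z}{1-z}+i\im\frac{z}{(1-z)^2}
\]
belongs to $K_H$ and maps $\D$ onto $\{\re w>-1/2\}$; see \cite{CSS}. Its coefficients are $c_n(L)=(1+n)/2$ for all $n\neq0$. For $|\eps|\leq1$ and $s\in\R$, put
\[
L_\eps=L+\eps\overline L\,,\qquad L_{\eps,s}(z)=e^{is}L_\eps(e^{-is}z)\,.
\]
Our test family is
\[
\cL=\{L_{\eps,s}\colon |\eps|<1,\ s\in\R\}\subset K_H\,.
\]
Since
\begin{equation}\label{eq-coefL}
c_n(L_\eps)=\frac{1+\eps}2+n\,\frac{1-\eps}2\,,
\end{equation}
every $\varphi\in\cH$ satisfies
\begin{equation}\label{eq-boundarytest}
\varphi*L_\eps=\frac{\varphi+\tau D\varphi}{1+i\tau}\quad\text{for}\quad \eps=\frac{1-i\tau}{1+i\tau}\,,\quad\tau\in\R\,.
\end{equation}
These values of $\eps$ fill the unit circle except for the point $-1$.

\subsection{Linear functionals}\label{ssec-pairing}
Let $\cA$ be the space of complex-valued, real-analytic, $2\pi$-periodic functions on $\R$. For $T\in\cA$, write $T'(t)=\sum_{n\neq0}d_ne^{-int}$ and define
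\[
\langle T,f\rangle=\sum_{n\neq0}d_n\,c_n(f)\,,\qquad f\in\cH\,.
\]
The numbers $d_n$ decay exponentially, so this is a continuous linear functional on $\cH$. Every continuous linear functional $\Lambda$ arises in this way. Indeed, $|\Lambda(f)|\leq C\max_{|z|\leq r}|f|$ for some $r<1$, so the numbers $d_n=\Lambda(z^n)$ and $d_{-n}=\Lambda(\overline z^{\,n})$, $n\geq1$, are $O(r^n)$.
\par
For a continuous $2\pi$-periodic function $\gamma$, we also write
\[
\langle T,\gamma\rangle=\frac1{2\pi}\int_0^{2\pi}T'(t)\gamma(t)\,dt\,.
\]
The two pairings agree when $f$ is continuous in $\overline\D$ and $\gamma(t)=f(e^{it})$.
\par
Two evaluations will be needed. First, let
\[
P_z(t)=\frac{1-|z|^2}{|e^{it}-z|^2}
\]
be the Poisson kernel, and let $B_z\in\cA$ be a real primitive of $P_z-1$. Then
\begin{equation}\label{eq-poisson}
\langle B_z,f\rangle=f(z)\,.
\end{equation}
Second, $\sum d_ne^{-ins}=T'(s)$ and $\sum nd_ne^{-ins}=iT''(s)$, so \eqref{eq-coefL} gives
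\begin{equation}\label{eq-UV}
\langle T,L_{\eps,s}\rangle=\frac{e^{is}}2\bigl(U(s)+\eps V(s)\bigr)\,,
\end{equation}
where $U=T'+iT''$ and $V=T'-iT''$.

\section{A dual description of convex harmonic mappings}\label{sec-dual}

\subsection{Unimodal functions and convex curves}\label{ssec-unimodal}
We call a real $2\pi$-periodic function $b$ of class $C^2$ \emph{unimodal} if $b'$ has exactly two zeros in a period and both are simple. This is a strict form of the periodic monotonicity studied in \cite{RS2}, and it is an open condition in the $C^2$ norm. The set of unimodal functions in $\cA$ is denoted by $\cU$. All winding numbers below are taken about the origin.

\begin{lem}\label{lem-unimodal}
\begin{itemize}
\item[(i)] Every $b\in\cU$ can be joined to $\sin t$ by a polygonal path in $\cU$.
\item[(ii)] If $b\in\cA$ is real, and the closed curve $b'+ib''$ omits the origin and has winding number $-1$, then $b\in\cU$.
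\end{itemize}
\end{lem}

\begin{proof}
(i) Choose a smooth $\sigma$ with $\sigma'>0$ and $\sigma(t+2\pi)=\sigma(t)+2\pi$ such that $b\circ\sigma$ has its minimum at $-\pi/2$ and its maximum at $\pi/2$. The functions $b((1-x)t+x\sigma(t))$, $0\leq x\leq1$, are unimodal, and so are those on the segment from $b\circ\sigma$ to $\sin t$. This gives a compact path in the open set of unimodal $C^2$ functions. Inscribe a fine polygon in it, and replace the interior vertices by nearby real trigonometric polynomials.
\par
(ii) The zeros of $b'$ are simple, and they are the points where a continuous argument of $b'+ib''$ equals $\pi/2$ modulo $\pi$. At each of them the derivative of this argument is
\[
\im\frac{b''+ib'''}{ib''}=-1\,.
\]
Hence each such value is taken at most once. The argument decreases by $2\pi$ over a period, so there are exactly two zeros.
\end{proof}

Let $\Gamma$ be the set of continuous $2\pi$-periodic functions that are injective on $[0,2\pi)$ and trace, counterclockwise, a convex Jordan curve containing no line segment. Part (iii) of the next lemma is the sign argument from Choquet's proof of the Rad\'o--Kneser--Choquet theorem; see \cite{Choquet} and \cite[Chapter 3]{Dur-Harm}.

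\begin{lem}\label{lem-curves}
\begin{itemize}
\item[(i)] Every convex mapping is a limit in $\cH$ of functions that are continuous in $\overline\D$ and have boundary values in $\Gamma$.
\item[(ii)] The set $\Gamma$ is connected in the uniform norm.
\item[(iii)] Let $b\in\cA$ be real and non-constant. Suppose that $b'\geq0$ on $[t_0,t_1]$ and $b'\leq0$ on $[t_1,t_0+2\pi]$, where $t_0\leq t_1\leq t_0+2\pi$. Then $\langle b,\gamma\rangle\neq0$ for all $\gamma\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $f$ be convex and let $N$ be the Minkowski functional of $\Omega=f(\D)$, so that $\Omega=\{N<1\}$. The domains
\[
\Omega_j=\{w\colon N(w)+|w|/j<1\}
\]
are bounded and strictly convex, have closure in $\Omega$, and increase to $\Omega$. Let $\chi_j$ map $\D$ conformally onto the Jordan domain $f^{-1}(\Omega_j)$, with $\chi_j(0)=0$ and $\chi_j'(0)>0$. By Carath\'eodory's extension and convergence theorems \cite{Dur-Univ}, $\chi_j$ extends to a homeomorphism of the closures and tends to the identity locally uniformly. The functions $f\circ\chi_j$ are as required.
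\par
(ii) After a translation, a curve in $\Gamma$ has the form
\[
\gamma(t)=\frac{e^{i\sigma(t)}}{N(e^{i\sigma(t)})}\,,
\]
where $N$ is the Minkowski functional of its interior and $\sigma$ is continuous and strictly increasing, with $\sigma(t+2\pi)=\sigma(t)+2\pi$. Replacing $\sigma(t)$ by $(1-x)\sigma(t)+xt$ and $N(w)$ by $(1-x)N(w)+x|w|$, $0\leq x\leq 1$, we join $\gamma$ to $e^{it}$ within $\Gamma$.
\par
(iii) As $b$ is not constant, $t_0<t_1<t_0+2\pi$. The line through $\gamma(t_0)$ and $\gamma(t_1)$ separates the two open arcs of the curve with these endpoints. Hence there is a real affine function $A$ on the plane such that $A\circ\gamma>0$ on $(t_0,t_1)$ and $A\circ\gamma<0$ on $(t_1,t_0+2\pi)$. Let $A_0=A-A(0)$. Since $b'$ has mean zero,
\[
A_0\bigl(\langle b,\gamma\rangle\bigr)=\frac1{2\pi}\int_0^{2\pi}b'(t)A(\gamma(t))\,dt>0\,.\qedhere
\]
\end{proof}

\subsection{The characterization}\label{ssec-characterization}
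We need a substitute for Hurwitz's theorem.

\begin{lem}\label{lem-hurwitz}
Let $f_j\to f$ in $\cH$, where $|c_{-1}(f)|<|c_1(f)|$. If $\langle b,f_j\rangle\neq0$ for all $j$ and all $b\in\cU$, then $\langle b,f\rangle\neq0$ for all $b\in\cU$.
\end{lem}

\begin{proof}
For $\lambda\in\C$, let $u_\lambda$ be the real primitive of $\lambda e^{-it}+\overline\lambda e^{it}$ with mean zero. Then
\[
\langle u_\lambda,f_j\rangle=\lambda c_1(f_j)+\overline\lambda c_{-1}(f_j)\,.
\]
For large $j$, these are invertible real-linear functions of $\lambda$ with uniformly bounded inverses. If $\langle b,f\rangle=0$ for some $b\in\cU$, then $\langle b,f_j\rangle\to0$, and we can find $\lambda_j\to0$ with $\langle b+u_{\lambda_j},f_j\rangle=0$. But $b+u_{\lambda_j}\in\cU$ for large $j$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop-dual}
Let $f\in\cH$ with $|c_{-1}(f)|<|c_1(f)|$. Then $f$ is convex if and only if
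\begin{equation}\label{eq-dual}
\langle b,f\rangle\neq0\quad\text{for all }b\in\cU\,.
\end{equation}
\end{prop}

\begin{proof}
Convex mappings satisfy \eqref{eq-dual} by parts (i) and (iii) of Lemma~\ref{lem-curves} and Lemma~\ref{lem-hurwitz}.
\par
Assume \eqref{eq-dual}, and let $z\neq\zeta$ be points of $\D$. The function
\[
P_z-P_\zeta=P_zP_\zeta\left(\frac1{P_\zeta}-\frac1{P_z}\right)
\]
is not identically zero and has mean zero, so it takes both signs. The last factor is a trigonometric polynomial of degree at most one, and therefore has exactly two zeros, both simple. Thus $B_z-B_\zeta\in\cU$, and \eqref{eq-poisson} gives $f(z)\neq f(\zeta)$. By Lewy's theorem, $f$ is a sense-preserving diffeomorphism onto a domain $\Omega$.
\par
Fix $w_0\in\Omega$. The set of $w\in\Omega$ with $[w_0,w]\subset\Omega$ is open and non-empty, so it suffices to show that it is closed in $\Omega$. If it is not, there are points $w_j\to w\in\Omega$, $j\geq 1$, with $[w_0,w_j]\subset\Omega$, and a number $x\in(0,1)$ with $(1-x)w_0+xw\notin\Omega$. Put
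\[
\zeta_j=f^{-1}(w_j)\,,\qquad z_j=r_je^{i\theta_j}=f^{-1}\bigl((1-x)w_0+xw_j\bigr)\,,
\]
and $Q_j=(1-x)P_{\zeta_0}+xP_{\zeta_j}$. Then $r_j\to1$, while the points $\zeta_j$ stay in a compact subset of $\D$. In particular, $1/Q_j$ and $|(1/Q_j)''|$ are bounded by a constant $C$ independent of $j$.
\par
Take $j$ so large that $r_j/(1-r_j^2)>C$. The function
\[
\frac1{P_{z_j}(t)}=\frac{1+r_j^2-2r_j\cos(t-\theta_j)}{1-r_j^2}
\]
exceeds $C$ when $\pi/3\leq|t-\theta_j|\leq\pi$, and its second derivative exceeds $C$ when $|t-\theta_j|\leq\pi/3$. Hence $1/P_{z_j}-1/Q_j$ is positive on the first arc and strictly convex on the second. It takes a negative value, because $P_{z_j}-Q_j$ has mean zero. So it has exactly two zeros, both simple, and
\[
b=B_{z_j}-(1-x)B_{\zeta_0}-xB_{\zeta_j}\in\cU\,.
\]
By \eqref{eq-poisson}, $\langle b,f\rangle=0$. This contradicts \eqref{eq-dual}.
\end{proof}

Together with Lemma~\ref{lem-hurwitz}, the proposition yields the known fact that a limit $f$ of convex mappings is convex whenever $|c_{-1}(f)|<|c_1(f)|$.

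\section{Linear functionals without zeros on $K_H$}\label{sec-functionals}

By \eqref{eq-UV}, the half-plane mappings see only the first two derivatives of $T$, one point at a time. A functional without zeros on $\cL$ is therefore represented by a curve that always turns in the same sense. A winding number condition makes this curve turn exactly once, and its projections can then be used in Proposition~\ref{prop-dual}. This is the idea behind the next theorem.

\begin{thm}\label{thm-duality}
Let $\Lambda$ be a continuous linear functional on $\cH$ that has no zeros on $\cL$. If the closed curve $s\mapsto\Lambda(L_{0,s})$, $0\leq s\leq2\pi$, has winding number zero, then $\Lambda$ has no zeros on $K_H$.
\end{thm}

\begin{proof}
Write $\Lambda=\langle T,\cdot\,\rangle$ with $T\in\cA$, and let $U$ and $V$ be as in \eqref{eq-UV}. The hypotheses say that $U$ has no zeros, that $|V|\leq|U|$, and that $U$ has winding number $-1$. Note that
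\[
|U|^2-|V|^2=-4\im\bigl(\overline{T'}\,T''\bigr)
\]
is real-analytic. Fix $f\in K_H$.
\par\smallskip
Suppose first that $|V|\equiv|U|$. Then $\arg T'$ is constant on an interval where $T'\neq0$. By analyticity, there is a unimodular constant $\lambda$ such that $\lambda T'$ is real everywhere. The function $b=\re(\lambda T)$ satisfies $b'=\lambda T'$ and $b'+ib''=\lambda U$. Hence $b\in\cU$ by Lemma~\ref{lem-unimodal}, and $\lambda\Lambda(f)=\langle b,f\rangle\neq0$ by Proposition~\ref{prop-dual}.
\par\smallskip
In the remaining case, $|V|<|U|$ except at finitely many points of a period. Fix $s_0$ with $|V(s_0)|<|U(s_0)|$. For $|\lambda|=1$, put $b_\lambda=\lambda T+\overline{\lambda T}$. Then
\begin{equation}\label{eq-projection}
b_\lambda'+ib_\lambda''=\lambda U+\overline{\lambda V}=\lambda U\left(1+\overline\lambda^{\,2}\,\frac{\overline V}{U}\right).
\end{equation}
The last factor has non-negative real part. It can vanish only at a point where $|V|=|U|$, and at each such point it does so for just two values of $\lambda$. Thus, for all but finitely many $\lambda$, the curve \eqref{eq-projection} omits the origin and has the same winding number as $U$. By Lemma~\ref{lem-unimodal},
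\begin{equation}\label{eq-generic}
b_\lambda\in\cU\quad\text{for all but finitely many }\lambda\,.
\end{equation}
\par
We claim that
\begin{equation}\label{eq-orientation}
|\langle\overline T,f\rangle|\leq|\langle T,f\rangle|\,.
\end{equation}
No $b_\lambda$ is constant, since \eqref{eq-projection} does not vanish at $s_0$. Also, by \eqref{eq-generic}, every $b_\lambda$ is a $C^1$ limit of unimodal functions. Passing to a subsequence along which their points of minimum and maximum converge, we see that every $b_\lambda$ satisfies the hypotheses of Lemma~\ref{lem-curves}(iii). Consequently,
\[
\lambda\langle T,\gamma\rangle+\overline\lambda\langle\overline T,\gamma\rangle\neq0\qquad(|\lambda|=1,\ \gamma\in\Gamma)\,.
\]
This means that the continuous function
\[
\delta(\gamma)=|\langle T,\gamma\rangle|-|\langle\overline T,\gamma\rangle|
\]
has no zeros on $\Gamma$. By Lemma~\ref{lem-curves}(ii), it has constant sign there. To find the sign, apply \eqref{eq-UV} to $T$ and to $\overline T$:
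\[
|\langle T,L_{0,s_0}\rangle|-|\langle\overline T,L_{0,s_0}\rangle|=\frac{|U(s_0)|-|V(s_0)|}2>0\,.
\]
Approximating $L_{0,s_0}$ as in Lemma~\ref{lem-curves}(i), we get $\delta>0$ on $\Gamma$. Approximating $f$ in the same way, we get \eqref{eq-orientation}.
\par
If $\Lambda(f)=0$, then \eqref{eq-orientation} gives $\langle\overline T,f\rangle=0$, and so $\langle b_\lambda,f\rangle=0$ for every $\lambda$. In view of \eqref{eq-generic}, this contradicts Proposition~\ref{prop-dual}.
\end{proof}

The condition on the winding number cannot be dropped: the functional $c_2$ has no zeros on $\cL$, but it vanishes at the identity mapping. The condition is automatic when $\re\Lambda>0$ on $\cL$. This remark gives a harmonic counterpart of the description of the closed convex hull of $K$ by Brickman, MacGregor, and Wilken \cite{BMW}.

\begin{cor}\label{cor-hull}
The closed convex hull of $K_H$ consists of the functions
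\[
\int L_{\eps,s}\,d\mu(\eps,s)\,,
\]
where $\mu$ is a probability measure on $\{|\eps|=1\}\times[0,2\pi]$.
\end{cor}

\begin{proof}
These integrals form a compact convex set. Since $L_{\eps,s}$ is an affine function of $\eps$, this set is the closed convex hull of $\cL$. Let $\Lambda$ be a continuous linear functional with $\re\Lambda\leq m$ on $\cL$. If $\re w>m$, the functional $wc_1-\Lambda$ has positive real part on $\cL$, and so it has no zeros on $K_H$. Hence $\re\Lambda\leq m$ on $K_H$, and the Hahn--Banach theorem completes the proof.
\end{proof}

\section{Linear operators that preserve convexity}\label{sec-operators}

\subsection{General operators}\label{ssec-general}
Both convexity and univalence are expressed by the non-vanishing of linear functionals, so Theorem~\ref{thm-duality} applies to both.

\begin{thm}\label{thm-operators}
Let $\cM\colon\cH\to\cH$ be a continuous linear operator.
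\begin{itemize}
\item[(a)] $\cM(K_H)\subset S_H$ if and only if $\cM(\cL)\subset S_H$.
\item[(b)] $\cM(K_H)\subset K_H$ if and only if $\cM(\cL)\subset K_H$.
\end{itemize}
\end{thm}

\begin{proof}
Only the sufficiency needs proof. Let $f\in K_H$, and write $F=\cM f$ and $F_s=\cM L_{0,s}$. The functions $F_s$ depend continuously on $s$.
\par
(a) The functional $c_1\circ\cM-c_1$ vanishes on $\cL$. If $T$ represents it, then \eqref{eq-UV} gives $U=V=0$, and so $T'=0$. Therefore $c_1(F)=1$. For $|\lambda|\leq1$, the functional $(c_1+\lambda c_{-1})\circ\cM$ has positive real part on $\cL$. By Theorem~\ref{thm-duality}, $1+\lambda c_{-1}(F)\neq0$ for all such $\lambda$; that is, $|c_{-1}(F)|<1$.
\par
Given distinct points $z,\zeta\in\D$, the functional
\[
\Lambda(u)=\frac{(\cM u)(z)-(\cM u)(\zeta)}{z-\zeta}\,,\qquad u\in\cH\,,
\]
has no zeros on $\cL$. The closed curves
\[
s\mapsto\frac{F_s(rz)-F_s(r\zeta)}{r(z-\zeta)}\,,\qquad 0<r\leq1\,,
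\]
omit the origin. As $r\to0$, they converge uniformly to
\[
s\mapsto 1+c_{-1}(F_s)\,\frac{\overline z-\overline\zeta}{z-\zeta}\,,
\]
which lies in the open right half-plane. So $s\mapsto\Lambda(L_{0,s})$ has winding number zero, and Theorem~\ref{thm-duality} gives $F(z)\neq F(\zeta)$. Hence $F\in S_H$.
\par
(b) We know from (a) that $F\in S_H$. For $b\in\cU$, the functional $\Lambda_b(u)=\langle b,\cM u\rangle$ has no zeros on $\cL$, by Proposition~\ref{prop-dual}. The winding number of $s\mapsto\langle b,F_s\rangle$ does not change when $b$ moves along a segment in $\cU$. By Lemma~\ref{lem-unimodal}(i), it equals that of
\[
s\mapsto\langle\sin t,F_s\rangle=\frac{1+c_{-1}(F_s)}2\,,
\]
which is zero. Theorem~\ref{thm-duality} now gives $\langle b,F\rangle\neq0$ for all $b\in\cU$, and $F$ is convex by Proposition~\ref{prop-dual}.
\end{proof}

\subsection{The multiplier problem}\label{ssec-multipliers}
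The constant term of a multiplier plays no role, and its coefficient $c_1$ must equal $1$. The normalization in the next theorem is therefore no restriction.

\begin{thm}\label{thm-multipliers}
Let $\varphi=\phi+\overline\psi\in\cH$ with $\phi'(0)=1$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\varphi*f\in K_H$ for all $f\in K_H$.
\item[(b)] $\varphi*(L+\eps\overline L)\in K_H$ for all $|\eps|<1$.
\item[(c)] $|\psi'(0)|\leq1$ and, for each $\alpha\in\R$, the function $\Phi_\alpha=e^{-i\alpha}\phi+e^{i\alpha}\psi$ either vanishes identically or satisfies $\Phi_\alpha+i\tau z\Phi_\alpha'\in\cV$ for all $\tau\in\R$.
\end{itemize}
If $|\psi'(0)|<1$, they are also equivalent to
\begin{itemize}
\item[(d)] $\varphi+\tau D\varphi$ is a convex mapping for all $\tau\in\R$.
\end{itemize}
If $|\psi'(0)|=1$, they imply that $\varphi$ is a constant multiple of a real-valued function.
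\end{thm}

\begin{proof}
The operator $f\mapsto\varphi*f$ is continuous on $\cH$. It commutes with the rotations $f(z)\mapsto e^{is}f(e^{-is}z)$, which preserve $K_H$. So (a) and (b) are equivalent by Theorem~\ref{thm-operators}. Since
\begin{equation}\label{eq-cminus}
c_1(\varphi*L_\eps)=1\quad\text{and}\quad c_{-1}(\varphi*L_\eps)=\eps\,\overline{\psi'(0)}\,,
\end{equation}
statement (b), like (c), implies that $|\psi'(0)|\leq1$. There are thus two cases.
\par\smallskip
Suppose that $|\psi'(0)|<1$. Then no $\Phi_\alpha$ vanishes identically, and Lemma~\ref{lem-shear}, applied to
\[
\varphi+\tau D\varphi=(\phi+i\tau z\phi')+\overline{(\psi+i\tau z\psi')}\,,
\]
shows that (c) and (d) are equivalent. By \eqref{eq-cminus} and the remark after Proposition~\ref{prop-dual}, the set
\[
E=\{\eps\in\overline\D\colon\varphi*L_\eps\in K_H\}
\]
is closed. Hence (b) says that $E=\overline\D$ and, by \eqref{eq-boundarytest}, (d) says that $\partial\D\subset E$. It remains to see that the second condition implies the first. For $b\in\cU$,
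\begin{equation}\label{eq-affine}
\langle b,\varphi*L_\eps\rangle=\langle b,\varphi*L\rangle+\eps\,\langle b,\varphi*\overline L\rangle\,.
\end{equation}
If $\partial\D\subset E$, then \eqref{eq-affine} has no zeros on $|\eps|=1$, so that
\[
|\langle b,\varphi*L\rangle|-|\langle b,\varphi*\overline L\rangle|\neq0\qquad(b\in\cU)\,.
\]
For $b=\sin t$, this difference equals $(1-|\psi'(0)|)/2>0$. By Lemma~\ref{lem-unimodal}(i), it is positive for every $b\in\cU$. Thus \eqref{eq-affine} has no zeros in $|\eps|\leq1$, and $E=\overline\D$ by Proposition~\ref{prop-dual}.
\par\smallskip
Suppose now that $\psi'(0)=e^{-2i\beta}$ with $\beta\in\R$. Each of (b) and (c) implies that $\psi=e^{-2i\beta}\phi$. Indeed, if (b) holds, we let $\eps\to1$ and obtain $|\psi'|\leq|\phi'|$, so the maximum principle applies to $\psi'/\phi'$. If (c) holds, then $\Phi_{\beta+\pi/2}$, whose derivative is zero at the origin, must vanish identically.
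\par
We may therefore assume that $\varphi=e^{i\beta}(\Phi+\overline\Phi)$, where $\Phi=e^{-i\beta}\phi$. In this case $\Phi_\alpha=2\cos(\alpha-\beta)\Phi$. Since $\cV$ is invariant under multiplication by non-zero real numbers, (c) reduces to \eqref{eq-RS}. On the other hand, the product with a real-valued function commutes with conjugation, so $\varphi*L_\eps=e^{i\beta}(F+\eps\overline F)$, where
\[
F=(\Phi+\overline\Phi)*L=H+\overline G\,,\quad H=\frac{\Phi+z\Phi'}2\,,\quad G=\frac{\Phi-z\Phi'}2\,.
\]
Hence (b) holds if and only if $F$ is convex. Here $G'(0)=0\neq H'(0)$ and
\[
e^{-i\alpha}H+e^{i\alpha}G=\Phi\cos\alpha-iz\Phi'\sin\alpha\,.
\]
By Lemma~\ref{lem-shear}, $F$ is convex if and only if \eqref{eq-RS} holds.
\end{proof}

The second case of the proof recovers the criterion of Ruscheweyh and Salinas. Their multipliers, once normalized, are exactly those with $|\psi'(0)|=1$, and for them the single test function $L$ suffices. In general it does not.

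\begin{ex}
Let $\varphi(z)=z+az^2$. Then $(\varphi*L_\eps)(z)=z+a(3-\eps)z^2/2$, which is convex if and only if $|a||3-\eps|\leq1/2$. So $\varphi*L$ is convex for $|a|\leq1/6$, but $\varphi$ is a multiplier only for $|a|\leq1/8$.
\end{ex}

Theorem~\ref{thm-multipliers} concerns the full class $K_H$, as does the question of Clunie and Sheil-Small. We do not consider here the variant in which $f$ is subject to the further normalization $g'(0)=0$.

\section{A differential criterion for multipliers}\label{sec-differential}

For smooth kernels, the parameter $\tau$ in Theorem~\ref{thm-multipliers} can be eliminated. We use the Rad\'o--Kneser--Choquet theorem \cite[Section 3.1]{Dur-Harm}: the Poisson integral of a sense-preserving homeomorphism of the unit circle onto a convex Jordan curve maps $\D$ univalently onto the interior of that curve.
\par
Let $\kappa$ be a $2\pi$-periodic function of class $C^3$, with $\kappa'\neq0$, that traces once and counterclockwise a convex Jordan curve of positive curvature. Its pre-Schwarzian derivative
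\[
q=\frac{\kappa''}{\kappa'}
\]
satisfies $\im q>0$. Replacing $\kappa$ by $a\kappa+c$ for suitable complex constants, which does not change $q$, we may assume that the Poisson integral $\varphi$ of $\kappa$ belongs to $K_H$.

\begin{thm}\label{thm-differential}
With this notation, $\varphi$ is a multiplier if and only if
\begin{equation}\label{eq-differential}
|q'(t)|+\re q'(t)\leq2\bigl(\im q(t)\bigr)^2\quad\text{for all }t\in\R\,.
\end{equation}
\end{thm}

\begin{proof}
The function $\varphi+\tau D\varphi$ is the Poisson integral of $\kappa_\tau=\kappa+\tau\kappa'$, and $\kappa_\tau'=\kappa'(1+\tau q)$. The factor $1+\tau q$ omits $(-\infty,0]$. Hence $\kappa'_\tau$ has no zeros, its argument increases by $2\pi$ over a period, and
\begin{equation}\label{eq-turning}
\frac{d}{dt}\arg\kappa_\tau'=\im q+\im\frac{\tau q'}{1+\tau q}\,.
\end{equation}
\par
If \eqref{eq-turning} is non-negative, then $\kappa_\tau$ traces a convex Jordan curve once, and $\varphi+\tau D\varphi$ is convex. Conversely, suppose that $\varphi+\tau D\varphi$ is convex. Then $\kappa_\tau$ is a locally injective map of the circle into the boundary of a bounded convex domain, and it has winding number $1$. It is therefore a sense-preserving homeomorphism onto this boundary, and \eqref{eq-turning} is non-negative. By part (d) of Theorem~\ref{thm-multipliers}, $\varphi$ is a multiplier if and only if \eqref{eq-turning} is non-negative for all $t$ and $\tau$.
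\par
Fix $t$. As $\tau$ runs over $\R$, the point $\tau/(1+\tau q)$ describes all but one point of the circle with center $-i/(2\im q)$ and radius $1/(2\im q)$. The infimum of \eqref{eq-turning} over $\tau$ is thus
\[
\im q-\frac{\re q'+|q'|}{2\im q}\,,
\]
and the theorem follows.
\end{proof}

\begin{cor}\label{cor-analytic}
An analytic function $\phi$ with $\phi(0)=0$ and $\phi'(0)=1$ is a multiplier if and only if $\phi\in K$ and the function $p=1+z\phi''/\phi'$ satisfies
\[
|zp'(z)|-\re\bigl(zp'(z)\bigr)\leq2\bigl(\re p(z)\bigr)^2\,,\qquad z\in\D\,.
\]
\end{cor}

\begin{proof}
Taking $\tau=0$ in Theorem~\ref{thm-multipliers}(d), we see that $\phi\in K$ is necessary. An analytic function is convex if and only if its restrictions to all the disks $|z|<r<1$ are convex \cite[Section 2.5]{Dur-Univ}. So, again by (d), $\phi$ is a multiplier if and only if $\phi(rz)/r$ is a multiplier for every $0<r<1$. For $\phi\in K$, apply Theorem~\ref{thm-differential} to $\kappa(t)=\phi(re^{it})/r$. In this case $q=ip(z)$ and $q'=-zp'(z)$, where $z=re^{it}$.
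\end{proof}

For the two natural parametrizations of a convex curve, \eqref{eq-differential} is a condition on the radius of curvature $\rho$.

\begin{ex}
Suppose that $\kappa$ has constant speed $v$, say $\kappa'=ve^{i\vartheta}$. Then $q=i\vartheta'$ and $\rho=v/\vartheta'$, and \eqref{eq-differential} reads $|\vartheta''|\leq2(\vartheta')^2$. Hence $\varphi$ is a multiplier if and only if the derivative of $\rho$ with respect to arc length is at most $2$ in absolute value.
\end{ex}

\begin{ex}
Suppose that $\kappa$ is parametrized by the direction of its outer normal, so that $\kappa'(t)=i\rho(t)e^{it}$. Then $q=i+\rho'/\rho$, and $\varphi$ is a multiplier if and only if
\[
(\log\rho)''\leq1\,.
\]
For instance, let $m\geq3$ be an integer and $a\in\R$, and take $\rho$ proportional to $e^{a\cos mt}=\sum_kI_k(a)e^{ikmt}$, where $I_k$ are the modified Bessel functions. We conclude that
\[
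\varphi(re^{i\theta})=\sum_{k=-\infty}^{\infty}\frac{I_k(a)}{(km+1)\,I_0(a)}\,r^{|km+1|}e^{i(km+1)\theta}
\]
is a multiplier if and only if $|a|\leq1/m^2$. For $a\neq0$, the analytic functions $\phi$ and $\psi$ in $\varphi=\phi+\overline\psi$ are linearly independent, so these multipliers are neither analytic nor of the Ruscheweyh--Salinas type.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BMW}
L. Brickman, T. H. MacGregor, and D. R. Wilken, Convex hulls of some classical families of univalent functions, \emph{Trans. Amer. Math. Soc.} \textbf{156} (1971), 91--107.

\bibitem{Choquet}
G. Choquet, Sur un type de transformation analytique g\'en\'eralisant la repr\'esentation conforme et d\'efinie au moyen de fonctions harmoniques, \emph{Bull. Sci. Math.} \textbf{69} (1945), 156--165.

\bibitem{CSS}
J. Clunie and T. Sheil-Small, Harmonic univalent functions, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{9} (1984), 3--25.

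\bibitem{Dorff}
M. Dorff, Convolutions of planar harmonic convex mappings, \emph{Complex Variables Theory Appl.} \textbf{45} (2001), 263--271.

\bibitem{DNW}
M. Dorff, M. Nowak, and M. Wo{\l}oszkiewicz, Convolutions of harmonic convex mappings, \emph{Complex Var. Elliptic Equ.} \textbf{57} (2012), 489--503.

\bibitem{Dur-Univ}
P. Duren, \emph{Univalent Functions}, Springer-Verlag, New York, 1983.

\bibitem{Dur-Harm}
P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, Cambridge, 2004.

\bibitem{Goodloe}
M. R. Goodloe, Hadamard products of convex harmonic mappings, \emph{Complex Variables Theory Appl.} \textbf{47} (2002), 81--92.

\bibitem{Lewy}
H. Lewy, On the non-vanishing of the Jacobian in certain one-to-one mappings, \emph{Bull. Amer. Math. Soc.} \textbf{42} (1936), 689--692.

\bibitem{PS}
G. P\'olya and I. J. Schoenberg, Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle, \emph{Pacific J. Math.} \textbf{8} (1958), 295--334.

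\bibitem{R}
St. Ruscheweyh, Duality for Hadamard products with applications to extremal problems for functions regular in the unit disc, \emph{Trans. Amer. Math. Soc.} \textbf{210} (1975), 63--74.

\bibitem{RS1}
St. Ruscheweyh and L. C. Salinas, On the preservation of direction-convexity and the Goodman--Saff conjecture, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{14} (1989), 63--73.

\bibitem{RS2}
St. Ruscheweyh and L. C. Salinas, On the preservation of periodic monotonicity, \emph{Constr. Approx.} \textbf{8} (1992), 129--140.

\bibitem{RSS}
St. Ruscheweyh and T. Sheil-Small, Hadamard products of schlicht functions and the P\'olya--Schoenberg conjecture, \emph{Comment. Math. Helv.} \textbf{48} (1973), 119--135.

\end{thebibliography}
\end{document}
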